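# Provable Unsupervised Feature Extraction Beyond the Local Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Xu and Zheng proposed to extract the common structure of $X_1,\dots,X_d$ through the attribute that most reduces their total correlation, among attributes of information rate at most $\delta$ whose values have probability above $\gamma$. They solved this problem as $\delta\to0$. We give an approximation algorithm for every rate, which uses only samples and assumes nothing about the dependence among the variables. For fixed alphabets it runs in time $d^{O(\log(1/\gamma))}$. It returns an encoder of rate $\delta$ whose explained information $\sum_iI(U;X_i)$ is, up to a small additive error, within a factor $25/b$ of the optimum, where $b$ is the least marginal probability. A constant-factor increase in rate raises the explained fraction to $1-\eta$. The factor is polylogarithmic for arbitrary marginals, and is $25$ for the explained variance of any bounded source. The exponent is optimal: a statistical query algorithm with approximation factor $A$ has complexity $d^{\Omega(\log(1/\gamma)/\log A)}$, and our exponent matches this for all large $A$.

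## I. Introduction

Let $X=(X_1,\dots,X_d)$ be discrete random variables whose joint law is known only through i.i.d. samples. An *attribute* $U$ is the output of a channel applied to $X$. Conditioning on $U$ lowers the total correlation $\mathrm{TC}(X)=D(P_X\|\prod_iP_{X_i})$ by
$$\mathcal L(X|U)=J(U)-I(U;X),\qquad J(U)\triangleq\sum_{i=1}^dI(U;X_i).$$
If the $X_i$ are patches of an image, a good attribute is a short description that helps to predict many patches at once.

Huang, Xu and Zheng [1] posed the problem
$$\max\ \mathcal L(X|U)\quad\text{subject to}\quad I(U;X)\le\delta,\qquad\min_uP_U(u)>\gamma. \tag{1}$$
They showed that as $\delta\to0$ it is solved by an eigenvector of a matrix of pairwise distributions. A class label, however, carries several bits. At such rates (1) maximizes a nonconcave function of exponentially many variables, and pairwise statistics can miss the structure entirely.

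Our approach to finite rates has three steps. First, we replace the attribute by a vector-valued feature $T(X)$, and its rate by a convex cost that certifies small Gaussian width. Second, we show that polynomials of degree $O(\log(1/\gamma))$ supply such a cost for every attribute feasible in (1). The feature and the cost can therefore be learned by convex programming. Third, we convert the feature back into an attribute by observing it in Gaussian noise for a heavy-tailed random time. Rare symbols require a second kind of attribute, based on Poisson subsampling.

The same objective underlies correlation explanation [2], [3]. Maximizing $J$ is also an information bottleneck problem [4], with relevance variable $(i,X_i)$ for a uniform index $i$. The usual algorithms for these problems find local optima, and the general bottleneck is NP-hard to solve exactly [5]. Hazan and Ma [6] used convex relaxations to learn encoders without generative assumptions, competing with subspaces and dictionaries. To our knowledge, no efficient algorithm for (1) at finite rate was known with an approximation factor independent of $d$ and $\gamma$. Our tools come from recent work on Gaussian suprema and sum-of-squares certificates, as detailed in Section IV.

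Section II states the guarantees, Section III gives the algorithm, and Section V gives the lower bounds. Proofs are in the appendices.

## II. The Finite-Rate Guarantees

Logarithms are natural. Let $n$ be the sum of the alphabet sizes. Inside inner products and expectations we identify $X$ with its one-hot vector in $\{0,1\}^n$.

**Definition 1.** $\mathcal A(\delta,\gamma)$ is the set of finite-valued attributes $Z$ with $I(Z;X)\le\delta$ and $P(z|x)\le P(z)/\gamma$ for all $z,x$.

This set contains every attribute feasible in (1). The algorithm has an even degree $k\ge2$, and we write
$$\kappa\triangleq\gamma^{-2/k}.$$
Thus $\kappa\le4/3$ when $k\ge7\log(1/\gamma)$.

Let $N\ge4$ bound $n$, $k$, $\kappa$, $1/\varepsilon$, $\delta^{\pm1}$ and, where they occur, $R^{\pm1}$, $1/b$ and $|X|$. We say that $U$ is *learned at degree $k$* if an algorithm using $n^{O(k)}N^{O(1)}$ samples and operations returns an encoder for $U$ that runs in the same time. The stated guarantees hold with probability $0.99$ over the training data. We count real arithmetic operations and allow Gaussian and Poisson sampling.

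### A. The Main Theorems

**Theorem 1.** Suppose $P_{X_i}(a)\ge b$ for all $i,a$. For every $R,\varepsilon>0$, one can learn at degree $k$ an attribute $U$ with $I(U;X)\le R$ such that, for all $Z\in\mathcal A(\delta,\gamma)$,
$$J(U)\ge\frac{b\,J(Z)}{\big(1+3\kappa\sqrt{\delta/R}\big)^2}-\varepsilon. \tag{2}$$
Moreover, for every $\eta\in(0,1)$ with $R\ge72\kappa^2\delta\log^2(3/\eta)/(b\eta^2)$,
$$J(U)\ge(1-\eta)J(Z)-\varepsilon. \tag{3}$$

At $R=\delta$ and $\kappa\le4/3$, the factor in (2) is at most $25/b$. For the explained variance $V(U)\triangleq\mathbb E|\mathbb E[X|U]-\mathbb EX|^2$, the factor is universal.

**Theorem 2.** Let $X$ be any bounded random vector in $\mathbb R^n$. One can learn at degree $k$ an attribute $U$ with $I(U;X)\le R$ such that, for all $Z\in\mathcal A(\delta,\gamma)$,
$$V(U)\ge\frac{V(Z)}{\big(1+3\kappa\sqrt{\delta/R}\big)^2}-\varepsilon.$$

The assumption on the marginals in Theorem 1 can be dropped at a polylogarithmic price.

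**Theorem 3.** There is a universal $c>0$ with the following property. For every distribution on finite alphabets, one can learn at degree $k$ an attribute $U$ with $I(U;X)\le\delta$ such that, for all $Z\in\mathcal A(\delta,\gamma)$,
$$J(U)\ge\frac{c\,J(Z)}{\kappa^2\log^6N}-\varepsilon.$$

*Proof.* See Appendix C for Theorems 1 and 2, and Appendix D for Theorem 3.

Two qualifications apply. The multiplicative guarantees concern $J$. They hold for $\mathcal L$ with a further additive loss equal to the rate of $U$, which does not depend on $d$. Also, $U$ obeys the rate constraint but need not belong to $\mathcal A(\delta,\gamma)$. Section V gives evidence that this freedom is necessary.

**Example 1 (Hidden parities).** Let $Z$ consist of $r$ uniform bits. Place its $2^r-1$ nontrivial parities among the $X_i$, and let the other coordinates be independent uniform bits. All pairs are independent, so the features of [1] cannot distinguish parities from noise. Yet $J(Z)=(2^r-1)\log2$ at rate $r\log2$. Theorem 1 explains a constant fraction of this, at the same rate, in time $d^{O(r)}$.

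### B. A Convex Substitute for the Rate

Let $\mathcal T\subset\mathbb R^n$ be compact and convex, with $0\in\mathcal T$. Let $\xi$ be a symmetric random vector with finite moments. Outside Appendix D, $\xi$ is a standard Gaussian vector $G$ and $\mathcal T$ is the ball of radius $N^2$.

**Definition 2.** A convex function $C$ on $\mathcal T$ is a *$\xi$-admissible cost* if
$$\mathbb E\max_{t\in\mathcal T}\,[\langle\xi,t\rangle-C(t)]\le0.$$

Such a cost is nonnegative. The next lemma says that a point of low cost has a short, essentially unbiased description.

**Lemma 1.** Let $C$ be $G$-admissible and $\rho$-Lipschitz, and let $\beta,\zeta>0$. There are a channel $\tau\mapsto U$, a prior $Q_U$ and a decoder $\hat\tau(U)$ such that, for every $\tau\in\mathcal T$,
$$D(P_{U|\tau}\|Q_U)\le2\beta C(\tau)+\zeta,\qquad\hat\tau=\tau+E_1+E_2,$$
where $\mathbb EE_1=0$, $\mathbb E|E_1|^2\le2C(\tau)/\beta$ and $\mathbb E|E_2|^2\le\zeta$. Given an oracle for $C$, all three run in time polynomial in $N,\rho,\beta^{\pm1},1/\zeta$.

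*Proof.* See Appendix A.

We now construct a tractable family of costs. For a symmetric order-$k$ tensor $M$ on $\mathbb R^{1+n}$, put $\psi_M(g)=\langle M,(1,g)^{\otimes k}\rangle$. Let $\mathcal K$ be the set of $M$ that are positive semidefinite as $(n+1)^{k/2}\times(n+1)^{k/2}$ matrices and satisfy $\mathbb E\psi_M(\xi)\le1$. For $\theta>0$ and a small regularization parameter $\zeta$, define
$$\Psi(g)=\frac{\psi_M(g)^{2/k}-1}{2\theta}+\zeta\big(|g|^2-\mathbb E|\xi|^2\big),\qquad C_{M,\theta}(t)=\sup_g\,[\langle t,g\rangle-\Psi(g)]. \tag{4}$$

**Lemma 2.**

1. For $M\in\mathcal K$, the function $\Psi$ is convex. The cost $C_{M,\theta}$ is $\xi$-admissible and jointly convex in $(M,t)$.
2. Let $Z\in\mathcal A(\delta,\gamma)$. Suppose that vectors $h_z$ and numbers $a_z\ge0$ satisfy $\|1+\theta\langle h_z,\xi\rangle\|_{L^k}^2\le1+a_z$. Then some $M\in\mathcal K$ satisfies
$$\mathbb E\,C_{M,\theta}\big(\mathbb E[h_Z|X]\big)\le\frac\kappa{2\theta}\Big[\frac2k\Big(1+\frac2k\Big)\delta+\mathbb Ea_Z\Big]+\zeta\,\mathbb E|\xi|^2. \tag{5}$$

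*Proof.* See Appendix B.

## III. The Algorithm to Learn the Attribute from Data

Let $\Lambda$ be convex with $L$-Lipschitz gradient, $\Lambda(0)=0$ and $\nabla\Lambda(0)=\mathbb EX$. The *payoff* of an attribute $U$ with a decoder $h_U\in\mathbb R^n$ is
$$\Pi(U,h)=\mathbb E[\langle X,h_U\rangle-\Lambda(h_U)].$$
We use two choices of $\Lambda$.

- **Logarithmic loss.** Take $\Lambda(t)=\sum_i\log\sum_aP_{X_i}(a)e^{t_{i,a}}$, so that $L=1/2$. Then $\Pi$ is the gain in log-likelihood from predicting $X_i$ by $Q_i(a|U)\propto P_{X_i}(a)e^{h_{U,i,a}}$. Hence $\Pi\le J(U)$.
- **Squared loss.** Take $\Lambda(t)=\langle\mathbb EX,t\rangle+|t|^2/2$, so that $L=1$. Then $2\Pi\le V(U)$.

The training objective is the sample mean of
$$H(x)=\max_{t\in\mathcal T}\,[\langle x,t\rangle-\Lambda(t)-\sigma C_{M,\theta}(t)], \tag{6}$$
which is concave in $M$ by Lemma 2.

> **Algorithm 1**
>
> **Require:** samples of $X$, a rate $R$ and a degree $k$.
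>
> 1. For each $(\sigma,\theta)$ in a polynomial-size grid, maximize the sample mean $\hat H$ of (6) over $M\in\mathcal K$.
> 2. Keep the triple $(\sigma,\theta,M)$ that maximizes $\min\{\hat H,\sigma^2R/(8L)\}$. If this value is below $\varepsilon/2$, return a constant attribute. Otherwise let the feature $T(x)$ be a maximizer in (6).
> 3. From fresh samples, find $w$ with $\zeta\le w-\mathbb EC_{M,\theta}(T(X))\le3\zeta$.
> 4. Encode $\tau=T(X)$ by Lemma 1 with $\beta=R/(2w)$. Decode by $\alpha\hat\tau$, where $\alpha=\min\{1,\sigma R/(4Lw)\}$.

**Proposition 1.** For either loss, Algorithm 1 learns at degree $k$ an attribute with $I(U;X)\le\mathbb ED(P_{U|X}\|Q_U)\le R$. For all $Z\in\mathcal A(\delta,\gamma)$, all $h_z\in\mathcal T$ and all $\sigma>0$, its payoff is at least
$$\min\Big\{\Pi(Z,h)-\tfrac32\kappa\sigma\sqrt{\delta\,\mathbb E|h_Z|^2},\ \ \frac{\sigma^2R}{8L}\Big\}-\varepsilon. \tag{7}$$

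*Proof.* See Appendix C.

In particular, the bounds of Theorems 1 and 2 are attained by an efficient decoder, with the rate measured against an efficient prior.

## IV. Connections to Earlier Techniques

### A. Spectral Features

The vector with entries $\mathbf 1\{X_i=a\}/\sqrt{P_{X_i}(a)}$ has as its covariance the matrix $\tilde{\mathbf B}$ of [1]. For this vector, $V(U)$ is the sum of the $\chi^2$-informations between $U$ and the $X_i$, which is the quantity in their local analysis. Theorem 2 approximates it at every rate within a universal factor. At degree two, $\mathcal K$ is the set of positive semidefinite matrices of trace at most one, the feasible set of an eigenvalue problem.

### B. Gaussian Width and Subgaussian Comparison

Pathak and Zhivotovskiy [7] and Zadik [8] express Gaussian width as an integrated estimation error. Inequality (9) below is a discrete, penalized form of their identity. Khribch and Chérief-Abdellatif [9] combine such an identity with chaining over noise levels to prove the subgaussian comparison theorem of Liu and van Handel [10]. Their argument is the closest antecedent of Lemma 1. We turn the chain into a single efficient channel by randomized telescoping, an idea of McLeish and of Rhee and Glynn [11].

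Diakonikolas, Hopkins, Pensia and Tiegel [12] used Gaussian comparison to show that subgaussian distributions have sum-of-squares moment certificates. We use that link in the opposite direction. The distribution is arbitrary, and a large value of the relaxation is rounded to an informative attribute.

### C. Variational Autoencoders

Correlation explanation is closely related to variational autoencoders [3]. Algorithm 1 yields an autoencoder with a global guarantee. Let $Q$ be the model that draws $U$ from $Q_U$ and then draws the $X_i$ independently from $Q_i(\cdot|U)$.

**Corollary 1.** Suppose $P_{X_i}(a)\ge b$, and let $K\ge2$ and $\eta\in(0,1)$. At degree $O(\log(dK))$ one can learn $Q$ such that, for every mixture $P'$ of $K$ product distributions,
$$D(P_X\|Q)\le D(P_X\|P')+\eta\,\mathrm{TC}(X)+O\Big(\frac{\log K\,\log^2(3/\eta)}{b\eta^2}\Big).$$

*Proof.* Draw $Z$ from the posterior of $P'$ given $X$. Then
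$$D(P_X\|P')\ge\mathrm{TC}(X|Z)\ge\mathrm{TC}(X)-J(Z),\qquad J(Z)\le\mathrm{TC}(X)+\log K.$$
Merging the values of probability below $\gamma=(dK)^{-2}$ into the most likely value lowers $J(Z)$ by $O(1)$. The variational bound gives $D(P_X\|Q)\le\mathrm{TC}(X)-\Pi+R$. Now apply (3), which holds for $\Pi$, with $\delta=\log K$, $\kappa\le2$ and $\varepsilon=1$. ∎

## V. The Computational Limits

A statistical query [13] of tolerance $\tau$ returns $\mathbb Ef(X)$ to within $\tau$, for a chosen $f$ with $|f|\le1$.

**Theorem 4.** Fix integers $A\ge2$ and $r\ge1$. Let $\gamma=2^{-r}$, $\delta=\log(1/\gamma)$ and $a=\log(1/\gamma)/(40\log A)$. For all large $d$, no algorithm making at most $d^a$ queries of tolerance $d^{-a}$ can do the following for every joint law of $d$ unbiased bits: with probability $1/2$, output a channel satisfying
$$I(U;X)\le\delta,\qquad J(U)\ge\frac1A\sup_{Z\in\mathcal A(\delta,\gamma)}J(Z)-\delta.$$

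The hard distributions are mixtures of $2^r+1$ products, so they satisfy the latent variable model of [1]. For $A\ge50$, Theorem 1 attains factor $A$ on unbiased bits at degree $O(1+\log(1/\gamma)/\log A)$. The two exponents therefore agree up to a constant.

The next result shows that, for squared loss, the optimum inside $\mathcal A(\delta,\gamma)$ is hard even to estimate. A related reduction appears in [14].

**Proposition 2.** Assume the Small-Set Expansion Hypothesis. For every $A$ there is $\gamma>0$ for which it is NP-hard to approximate $\sup\{V(Z):Z\in\mathcal A(\log(1/\gamma),\gamma)\}$ within a factor $A$, even for an explicitly listed distribution.

*Proof.* See Appendix E for both results.

We leave open whether a universal factor is possible for $J$ with arbitrary marginals, and whether the factor can approach one without increasing the rate.

## Appendix A: Proof of Lemma 1

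Choose large integers $j_0<m$, and put $\Delta=\beta/j_0$ and $s_j=j\Delta$. With independent standard Gaussian vectors $G_j$, set
$$O_j=\tau+G_j\big/\sqrt{s_j^2-s_{j-1}^2},\qquad1\le j\le m.$$
Draw $\nu\le m$ independently, with $\pi_j\triangleq\mathbb P(\nu\ge j)=\min\{1,j_0/j\}$. The output of the channel is $U=(\nu,O_1,\dots,O_\nu)$.

The precision-weighted average $\bar O_j$ of $O_1,\dots,O_j$ is distributed as $\tau+G/s_j$. Define
$$\hat\tau_0=0,\qquad\hat\tau_j=\arg\min_{t\in\mathcal T}\Big[C(t)+\frac{s_j}2|t-\bar O_j|^2\Big],\qquad e_j=\mathbb E|\hat\tau_j-\tau|^2. \tag{8}$$

*Total error.* Let
$$\phi(s)=\mathbb E\max_{t\in\mathcal T}\Big[\langle G,t-\tau\rangle-C(t)-\frac s2|t-\tau|^2\Big].$$
At $s=s_j$ the maximizer has the law of $\hat\tau_j$. Inserting it into the problem at $s_{j-1}$ gives $\phi(s_{j-1})\ge\phi(s_j)+\Delta e_j/2$. Admissibility gives $\phi(0)\le0$, and the choice $t=\tau$ gives $\phi(s_m)\ge-C(\tau)$. Therefore
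$$\Delta\sum_{j=1}^me_j\le2C(\tau). \tag{9}$$

*Rate.* Under $Q_U$, let $\nu$ have the same law, and draw each $O_j$ with the same covariance but with mean $\hat\tau_{j-1}$. By the chain rule and (9),
$$D(P_{U|\tau}\|Q_U)=\frac{\Delta^2}2\sum_{j=1}^m\pi_j(2j-1)e_{j-1}\le\frac{\Delta^2|\tau|^2}2+2\beta C(\tau).$$
The first term is at most $\zeta$ for polynomially large $j_0$.

*Decoder.* Put $W_j=\mathbf 1\{\nu\ge j\}/\pi_j$ and $\hat\tau=\sum_{j\le m}W_j(\hat\tau_j-\hat\tau_{j-1})$. This is a function of $U$. Summation by parts gives
$$\hat\tau=\tau+\underbrace{\sum_{j=1}^{m-1}(W_{j+1}-W_j)(\tau-\hat\tau_j)}_{E_1}+\underbrace{W_m(\hat\tau_m-\tau)}_{E_2}.$$
The sequence $(W_j)$ is a martingale independent of the Gaussian noise. Its increments have variance $1/\pi_{j+1}-1/\pi_j\le1/j_0$. Hence $\mathbb EE_1=0$ and $\mathbb E|E_1|^2\le\sum_je_j/j_0\le2C(\tau)/\beta$.

Finally, comparing $\hat\tau_m$ with $\tau$ in (8) gives $|\hat\tau_m-\tau|\le2(|G|+\rho)/s_m$. Thus $\mathbb E|E_2|^2=s_me_m/\beta\le8(n+\rho^2)/(\beta s_m)$, which is at most $\zeta$ for polynomially large $m$.

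The programs (8) are strongly convex. Solving them to sufficient inverse-polynomial accuracy produces errors that can be absorbed into $\zeta$ and $E_2$. ∎

## Appendix B: Proof of Lemma 2

*Part 1.* The form $y\mapsto\langle M,y^{\otimes k}\rangle$ is nonnegative. Its second derivative in direction $v$ is
$$k(k-1)\big\langle M,(v\otimes y^{\otimes(k/2-1)})^{\otimes2}\big\rangle\ge0.$$
Its $k$-th root is therefore the gauge of a symmetric convex set, and hence a seminorm. So $\Psi$ is convex.

We have $\langle\xi,t\rangle-C_{M,\theta}(t)\le\Psi(\xi)$, and $\mathbb E\Psi(\xi)\le0$ by Jensen's inequality. This proves admissibility. Since $\Psi$ is concave in $M$, the cost is a supremum of functions convex in $(M,t)$.

*Part 2.* Put $n_z=\sqrt{1+a_z}$ and $l_z(g)=(1+\theta\langle h_z,g\rangle)/n_z$. Take
$$M=\sum_zP(z)\,n_z^{-k}(1,\theta h_z)^{\otimes k}.$$
Then $\psi_M=\sum_zP(z)l_z^k$, and $M\in\mathcal K$.

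Fix $x$, and let $\lambda_z=P(z|x)/P(z)$ and $s=2/k$. When $\lambda_z>0$,
$$2n_zl_z\le n_z^2\lambda_z^s+l_z^2\lambda_z^{-s}.$$
Average this over $P(z|x)$. By Hölder's inequality and $\sum_zP(z)\lambda_z=1$, the last term contributes at most $\psi_M^{2/k}$. Writing $t=\mathbb E[h_Z|x]$, we obtain for every $g$
$$2\theta\langle t,g\rangle-\big(\psi_M(g)^{2/k}-1\big)\le\mathbb E\big[(1+a_Z)\lambda_Z^s\,\big|\,x\big]-1. \tag{10}$$

It remains to average the right side over $x$. Since $\lambda_z^s\le\kappa$, we have $\mathbb E[a_Z\lambda_Z^s]\le\kappa\,\mathbb Ea_Z$. Moreover, on $[0,1/\gamma]$,
$$\lambda^{1+s}-1-(1+s)(\lambda-1)\le\kappa s(1+s)(\lambda\log\lambda-\lambda+1).$$
Indeed, both sides vanish to first order at $1$, and their second derivatives are ordered in the same way. Integrating against $P_XP_Z$ gives $\mathbb E\lambda_Z^s-1\le\kappa s(1+s)I(Z;X)$. Together with (10), this proves (5). ∎

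## Appendix C: Proofs of Proposition 1 and Theorems 1 and 2

For a standard Gaussian scalar $g$,
$$\mathbb E(u+vg)^k=\sum_{j=0}^{k/2}\binom{k/2}jc_j\,u^{k-2j}v^{2j},\qquad c_j=\prod_{i=1}^j(k-2i+1)\in[1,(k-1)^j]. \tag{11}$$

*The relaxation has large value.* By (11), Lemma 2 applies with $a_z=(k-1)\theta^2|h_z|^2$. Optimize (5) over $\theta$ and use $2(1+2/k)(1-1/k)\le9/4$. The feature $T^*=\mathbb E[h_Z|X]$ then satisfies
$$\mathbb EC_{M,\theta}(T^*)\le\tfrac32\kappa\sqrt{\delta\,\mathbb E|h_Z|^2}+\zeta n.$$
Jensen's inequality gives $\mathbb E[\langle X,T^*\rangle-\Lambda(T^*)]\ge\Pi(Z,h)$. Thus some $(M,\theta)$ makes $\mathbb EH(X)$ at least the first entry of (7), less $\sigma\zeta n$.

It suffices to search over $\sigma,\theta\in[N^{-O(1)},N^{O(1)}]$, for the following reasons.

- A smaller $\sigma$ makes (7) negative.
- A larger $\sigma$ can be reduced without lowering (7), since $\Pi(Z,h)\le N^{O(1)}$.
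- The optimal $\theta$ is at least $N^{-O(1)}$. If it exceeds the range, using the upper endpoint makes (5) negligible.

The bounds are $N^{O(1)}$-Lipschitz on this range, so a polynomial grid suffices. We choose the inverse polynomial $\zeta$ after fixing the grid.

*The rounding preserves the value.* The rate is at most $2\beta\,\mathbb EC_{M,\theta}(T)\le R(1-\zeta/w)$, plus the tolerance in Lemma 1. We take that tolerance below $R\zeta/w$.

Write $\bar H=\mathbb EH(X)$, which is nonnegative unless step 2 returns a constant. By smoothness, the inequality $\Lambda(\alpha t)\le\alpha\Lambda(t)$ and Lemma 1, the payoff is, up to an arbitrarily small inverse-polynomial error, at least
$$\alpha\,\mathbb E[\langle X,T\rangle-\Lambda(T)]-\frac{L\alpha^2}2\cdot\frac{2w}\beta\ \ge\ \alpha(\bar H+\sigma w)-\frac{2L\alpha^2w^2}R-3\sigma\zeta.$$
If $\alpha=1$, then $2Lw/R\le\sigma/2$, and the right side is at least $\bar H-3\sigma\zeta$. Otherwise $\alpha w=\sigma R/(4L)$, and it is at least $\sigma^2R/(8L)-3\sigma\zeta$.

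*Samples and time.* View $M$ as a linear functional on forms of degree $k$ in $(y_0,y)$. It is nonnegative on sums of squares. Apply (11) with $u=y_0$ and $v=|y|$. Since $c_j\ge1$, we get $\operatorname{tr}M\le\mathbb E\psi_M(G)\le1$. Also, $\mathcal K$ contains a ball of radius $N^{-O(k)}$ about a small multiple of the Gaussian moment tensor.

Because of the regularizer, the supremum in (4) is attained at $|g|\le N^{O(1)}$. Hence $C_{M,\theta}$ and $H$ are polynomially bounded, and $C_{M,\theta}$ is $N^{O(1)}$-Lipschitz in $t$. Replacing $M$ by $M'$ changes $H$ by at most $N^{O(1)}\|M-M'\|_F^{2/k}$.

Hoeffding's inequality over a net of $\mathcal K$ now gives uniform convergence of $\hat H$ to $\bar H$ from $n^{O(k)}N^{O(1)}$ samples. It also justifies step 3. The function $\Lambda$ depends only on $\mathbb EX$, and its empirical version is uniformly accurate on $\mathcal T$. All the optimizations are convex, so the ellipsoid method [15] solves them to the required accuracy in the stated time. This proves Proposition 1. ∎

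*Proof of (2) and Theorem 2.* Let $V=V(Z)>0$ and $u=(1+3\kappa\sqrt{\delta/R})^{-1}$. Choose
$$h_z=\frac uL\big(\mathbb E[X|z]-\mathbb EX\big),\qquad\sigma=2u\sqrt{V/R}.$$
Smoothness gives $\Pi(Z,h)\ge(u-u^2/2)V/L$. The term subtracted from it in (7) equals $u(1-u)V/L$. So both entries of (7) are at least $u^2V/(2L)$.

Squared loss gives Theorem 2, after halving $\varepsilon$. Logarithmic loss gives $J(U)\ge u^2V-\varepsilon$. Since relative entropy is at most $\chi^2$-divergence, $J(Z)\le V/b$, and (2) follows.

*Proof of (3).* Write $y=P_{X_i|Z}(a|z)/P_{X_i}(a)$ and take
$$h_{z,i,a}=\log\big(\eta/2+(1-\eta/2)y\big).$$
Then $h_z\in\mathcal T$ and $\Lambda(h_z)=0$. Concavity of the logarithm gives $\Pi(Z,h)\ge(1-\eta/2)J(Z)$.

Let $\varphi(y)=y\log y-y+1$. For $y\ge1$, we have $h_{z,i,a}^2\le\log^2y\le2\varphi(y)$. For $y<1$, convexity gives $|h_{z,i,a}|\le(1-y)\log(2/\eta)$, and $(1-y)^2\le2\varphi(y)$. Therefore
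$$\mathbb E|h_Z|^2\le\frac2b\log^2(3/\eta)\,J(Z).$$
Take $\sigma=2\sqrt{J(Z)/R}$. The second entry of (7) equals $J(Z)$. By the assumption on $R$, the first is at least $(1-\eta)J(Z)$. ∎

## Appendix D: Proof of Theorem 3

We split a chaining increment into a bounded part and a part made of spikes, as is customary for empirical processes [16]. The bounded part yields a Gaussian attribute, and the spikes yield a Poisson one. Put $\ell=\log N$. The symbol $\lesssim$ hides universal constants, and $a$ ranges over all $n$ symbols.

*Step 0: preliminaries.* Merge every symbol of sufficiently small inverse-polynomial frequency into the most frequent symbol of its alphabet. Each $Z$ induces a member of $\mathcal A(\delta,\gamma)$ for the merged source, and $J(Z)$ falls by at most $\varepsilon/2$. Conversely, an attribute of the merged source has the same rate, and no smaller $J$, for the original source.

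We may thus assume that all entries of $p=\mathbb EX$ are at least $N^{-O(1)}$, and that $J(Z)\ge\varepsilon/2$. The algorithm uses $p$ and several expectations of polynomially bounded quantities. Sampling estimates these to any inverse-polynomial accuracy, so we treat them as known.

Let $q_U=\mathbb E[X|U]$ and $\|t\|_p^2=\sum_ap_at_a^2$. Then $J(U)=\mathbb E\sum_ap_a\varphi(q_{U,a}/p_a)$. The inequality $\varphi(y)\ge xy-e^x+1$ gives
$$J(U)\ge\mathbb E\big[\langle X-p,f(U)\rangle-\|f(U)\|_p^2\big]\quad\text{whenever }\|f\|_\infty\le1, \tag{12}$$
$$J(U)\ge\mathbb E\sum_a(q_{U,a}-2p_a)_+. \tag{13}$$
Revealing $U$ on an independent event of probability $\alpha$, and erasing it otherwise, multiplies both $J(U)$ and $I(U;X)$ by $\alpha$.

*Step 1: the convex program.* Let $h_z=\min\{q_z/p-1,1\}$ entrywise, and let $F=\mathbb E\langle X-p,h_Z\rangle$. Since $q_{z,a}/p_a\le N^{O(1)}$,
$$\mathbb E\|h_Z\|_p^2\le F,\qquad F\gtrsim J(Z)/\ell.$$

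For $\mu>0$, use the reference vector $\xi_a=\sqrt{\mu p_a}\,G_a+Y_a-Y'_a$. Here all $Y_a,Y'_a$ are independent Poisson variables of mean $2\mu p_a$. If $\|v\|_\infty\le1/k$, then symmetry and the Poisson moment generating function give
$$\mathbb E(1+\langle v,\xi\rangle)^k\le\mathbb Ee^{k\langle v,\xi\rangle}\le e^{3kx},\qquad x\triangleq k\mu\|v\|_p^2.$$
Hence $\|1+\langle v,\xi\rangle\|_{L^k}^2\le1+O(x)$. This is immediate for $x\le1$. For $x>1$, apply the bound to $v/\sqrt x$ and use the triangle inequality.

Take $\mathcal T=[-1,1]^n$, $C(t)=C_{M,1/k}(t)+\mu\|t\|_p^2$ and $\lambda=c_1\ell^2$, where $c_1$ is a large constant. Maximize over $M\in\mathcal K$ the score
$$\mathbb E\max_{t\in\mathcal T}\,[\langle X-p,t\rangle-\lambda C(t)/\mu].$$
By Jensen's inequality, the constraint defining $\mathcal K$ also holds for the Gaussian part of $\xi$ alone. So $\|M\|_F\le N^{O(k)}$, and the complexity analysis of Appendix C applies. For the same reason, $C$ is admissible for the Gaussian and Poisson parts of $\xi$ separately.

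Apply Lemma 2 to $uh_z$, where $u\le1$. It shows that the optimal score is at least
$$uF-O(\kappa\lambda)(\delta/\mu+u^2F).$$
Let $u$ be a small constant times $1/(\kappa\lambda)$. The score then exceeds $3\lambda\delta/\mu$ once $\mu$ exceeds a large constant times $\kappa^2\lambda^2\delta/F$.

The algorithm tries powers of two $\mu\in[N^{-O(1)},N^{O(1)}]$ and keeps the least one whose score exceeds $2\lambda\delta/\mu$. If there is none, it returns a constant. Otherwise it obtains a feature $T$ with
$$\mathbb E\langle X-p,T\rangle\ge\lambda K/\mu,\qquad K\triangleq\delta+\mathbb EC(T),\qquad\mu\lesssim\kappa^2\ell^4\delta/F. \tag{14}$$
It now suffices to construct an attribute of rate at most $\delta$ with $J\gtrsim\delta/(\mu\ell)$.

*Step 2: one useful increment.* Generate the observations of Appendix A for $\tau=T(X)$, in the norm $\sqrt\mu\,\|\cdot\|_p$, with $s_0=0$ and $s_j=2^j$. Use the cost $2C$ in (8). Comparing $\hat\tau_j$ with $T$ and using admissibility gives
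$$\mathbb EC(\hat\tau_j)+2^{j-1}\mu\,\mathbb E\|\hat\tau_j-T\|_p^2\le2K,\qquad j\ge1. \tag{15}$$
Also $\mu\,\mathbb E\|T\|_p^2\le K$. By the chain rule, $U_j=(O_1,\dots,O_j)$ has rate $O(2^jK)$.

For some $m=O(\ell)$, (15) gives $|\mathbb E\langle X-p,T-\hat\tau_m\rangle|\le K/\mu$. By (14), some increment $\Gamma=\hat\tau_j-\hat\tau_{j-1}$ with $j\le m$ therefore satisfies
$$\mathbb E\langle X-p,\Gamma\rangle\ge\frac{\lambda K}{2m\mu},\qquad\mathbb E\|\Gamma\|_p^2\lesssim\frac{2^{-j}K}\mu.$$
Let $\Gamma^\circ$ be $\Gamma$ clipped entrywise to $[-2^{-j},2^{-j}]$. Let $S=(|\Gamma|-2^{-j})_+$, also entrywise.

*Step 3: the bounded part.* Suppose $\mathbb E\langle X-p,\Gamma^\circ\rangle\ge\lambda K/(4m\mu)$. For large $c_1$, (12) with $f=2^j\Gamma^\circ$ gives $J(U_j)\ge2^jK/\mu$. Erasing down to rate $\delta$ leaves $J\gtrsim\delta/\mu$, as required.

*Step 4: the spikes.* In the remaining case, $\mathbb E\langle X+p,S\rangle\ge\lambda K/(4m\mu)$. On the other hand,
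$$\mathbb E\langle p,S\rangle\le2^j\,\mathbb E\|\Gamma\|_p^2\lesssim K/\mu. \tag{16}$$
So $\mathbb E\langle X,S\rangle\gtrsim\lambda K/(m\mu)$.

Entries of $S$ below $K/(\mu d)$ contribute at most $K/\mu$ to this quantity. The other entries lie in $O(\ell)$ dyadic ranges. Hence there is $v\le2$ such that the random set $A=\{a:S_a\ge v\}$ satisfies
$$\omega\triangleq\mathbb E\langle X,\mathbf 1_A\rangle\ge c_2K/(\mu v), \tag{17}$$
where $c_2$ can be made as large as we wish by increasing $c_1$.

We claim that $\mathbb E\langle Y,S\rangle\lesssim K$ under *every* coupling of $Y$ with $(\hat\tau_j,\hat\tau_{j-1})$. The function $\chi(x)=(|x|-2^{-j})_+$ is 1-Lipschitz. Symmetrization, followed by the contraction principle with offsets [17], gives
$$\begin{aligned}
&\mathbb E\sup_{t,t'}\big[\langle Y-2\mu p,\chi(t-t')\rangle-C(t)-C(t')\big]\\
&\qquad\le\mathbb E\sup_{t,t'}\big[\langle Y-Y',t-t'\rangle-C(t)-C(t')\big]\le0.
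\end{aligned}$$
The principle states that, for independent symmetric coefficients, applying 1-Lipschitz maps to the coordinates cannot increase the expected supremum, whatever deterministic offset is added. When $j=1$, fix $t'=0$ and omit its cost.

The claim now follows from (15) and (16). With (17) and large $c_2$, every coupling satisfies
$$\mathbb E\langle Y,\mathbf 1_A\rangle\le\mu\omega/2. \tag{18}$$

*Step 5: the Poisson attribute.* Given $(X,A)$, let $\Xi$ consist of independent Poisson processes on $[0,1]$, one for each $a$, with rates $\mu X_a\mathbf 1_A(a)$. In its own filtration, $\Xi$ has intensities $\mu\hat q_a(t)$, where $\hat q_a(t)=\mathbb E[X_a\mathbf 1_A(a)\mid\Xi_{<t}]$.

Keep each point with probability $\min\{1,2p_a/\hat q_a(t)\}$, and add fresh points at rate $\mu(2p_a-\hat q_a(t))_+$. The resulting process has deterministic intensities $2\mu p_a$. A simple point process with deterministic intensity is Poisson [18], so its count vector has the law of $Y$.

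All kept points lie in $A$. The expected number of discarded points is
$$\mu\int_0^1\mathbb E\sum_a(\hat q_a(t)-2p_a)_+\,dt\le\mu J(\Xi),$$
by $\hat q_a(t)\le\mathbb E[X_a|\Xi_{<t}]$, inequality (13) and data processing. So this coupling has $\mathbb E\langle Y,\mathbf 1_A\rangle\ge\mu(\omega-J(\Xi))$. Comparison with (18) gives $J(\Xi)\ge\omega/2$.

Finally, let $\omega_a=\mathbb E[X_a\mathbf 1_A(a)]$. Using independent Poisson processes of rates $\mu\omega_a$ as a prior gives
$$I(\Xi;X)\le\mu\sum_a\omega_a\log(1/\omega_a)\le\mu\omega\log(n/\omega)\lesssim\mu\omega\ell,$$
since $\omega\ge\delta/\mu$ by (17). Erasing down to rate $\delta$ leaves $J\gtrsim\delta/(\mu\ell)\gtrsim J(Z)/(\kappa^2\ell^6)$. ∎

## Appendix E: Proofs of Theorem 4 and Proposition 2

*Proof of Theorem 4.* Put $s=17Ar$ and $t=\max\{1,\lfloor r/(10\log_2A)\rfloor\}$, so that $t+1>4a$. There is a binary $r\times s$ matrix that begins with the identity and has every $t$ columns linearly independent. For $t=1$ this is clear. Otherwise choose the columns greedily, which is possible because $\sum_{j<t}\binom sj<(es/t)^t\le2^r$.

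Choose an ordered set $S$ of $s$ coordinates at random. Under $P_S$, the vector $X_S$ is a uniform word of the row space with probability $1/2$, and a uniform string otherwise. The other coordinates are independent uniform bits.

Let $Z$ be the first $r$ bits of $X_S$. It is uniform, so $Z\in\mathcal A(\delta,\gamma)$. It predicts each coordinate in $S$ with probability at least $3/4$. Fano's inequality gives $J(Z)>s/8$, and hence $J(Z)/A-\delta>2\delta$.

Let $P_0$ be the uniform law. For any query $f$, the difference $\mathbb E_{P_S}f-\mathbb E_{P_0}f$ is half a sum of at most $2^s$ Fourier coefficients of $f$. Each is indexed by a uniformly random set whose size lies between $t+1$ and $s$. By Parseval's identity, the mean square of the difference is at most $4^s/\binom d{t+1}$.

Run the algorithm with answers from $P_0$. By Chebyshev's inequality, all these answers are valid for $P_S$, except with probability $O(d^{3a-t-1})=o(1)$. We may therefore analyze a fixed channel that does not depend on $S$.

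We use the following fact. If input laws satisfy $P\le cP'$, then $I_P\le cI_{P'}$ for every channel, because $I=\min_Q\mathbb ED(P_{U|X}\|Q)$.

Since $P_0\le2P_S$, a channel feasible for any $P_S$ has $I_{P_0}(U;X)\le2\delta$. Independence under $P_0$ gives $\mathbb E_SI_{P_0}(U;X_S)\le2\delta/\lfloor d/s\rfloor$. The channel from $X_S$ to $U$ is the same under both laws, so $I_{P_S}(U;X_S)\le2^sI_{P_0}(U;X_S)$.

Thus, with probability $1-o(1)$, the coordinates in $S$ contribute at most $\delta$ to $J(U)$. The other coordinates are independent, so they contribute at most $I(U;X)$. A feasible output then has $J(U)\le2\delta$, and it fails the requirement. ∎

*Proof of Proposition 2.* We use Theorem 3.5 of [19], with Gaussian noise stability bounded by hypercontractivity. It gives a constant $c>0$ such that, under the hypothesis, the following two cases are NP-hard to distinguish for every integer $q$. The input is a reversible Markov kernel $W$ with stationary law $\pi$, and inner products are taken in $L^2(\pi)$.

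- **Yes.** There is a partition into $q$ sets $S$ of measure $1/q$, each with $\langle\mathbf 1_S,W\mathbf 1_S\rangle\ge\pi(S)/2$.
- **No.** Every set satisfies $\langle\mathbf 1_S,W\mathbf 1_S\rangle\le\pi(S)^{1+c}+q^{-2}$.

Let $\gamma=1/q$, draw $v\sim\pi$, and put $X=(W(v,y)/\sqrt{\pi(y)})_y$. With $\lambda_z(v)=P(z|v)/P(z)$, we have $V(Z)=\sum_zP(z)\|W\lambda_z\|^2-1$. In the first case, the partition gives $V\ge q/4-1$ by the Cauchy–Schwarz inequality.

In the second case, let $f=\lambda_z/q\in[0,1]$ and $g=\max\{f,Wf\}$, so that $\mathbb E_\pi g\le2/q$. Splitting $g$ at a level $u$ gives
$$\|Wf\|^2\le\langle g,Wg\rangle\le\big(2/(qu)\big)^{1+c}+q^{-2}+4u/q.$$
Taking $u=q^{-c/(2+c)}$ yields $V(Z)=O(q^{1-c/(2+c)})$. The ratio between the two cases is unbounded as $q$ grows. ∎

## References

[1] S.-L. Huang, X. Xu and L. Zheng, "An information-theoretic approach to unsupervised feature selection for high-dimensional data," arXiv:1910.03196.

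[2] G. Ver Steeg and A. Galstyan, "Discovering structure in high-dimensional data through correlation explanation," arXiv:1406.1222.

[3] S. Gao, R. Brekelmans, G. Ver Steeg and A. Galstyan, "Auto-encoding total correlation explanation," arXiv:1802.05822.

[4] N. Tishby, F. Pereira and W. Bialek, "The information bottleneck method," Allerton Conference, 1999.

[5] R. Bruno and U. Vaccaro, "The information bottleneck and the privacy funnel are NP-hard," arXiv:2610.22272.

[6] E. Hazan and T. Ma, "A non-generative framework and convex relaxations for unsupervised learning," arXiv:1610.01132.

[7] R. Pathak and N. Zhivotovskiy, "Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes," arXiv:2603.02714.

[8] I. Zadik, "A Bayesian proof and interpretation of Talagrand's majorizing measure theorem," arXiv:2605.30321.

[9] E. M. Khribch and B.-E. Chérief-Abdellatif, "Information, estimation and the sub-Gaussian comparison theorem," arXiv:2612.31552.

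[10] J. Liu, "Simple and sharp generalization bounds via lifting," arXiv:2508.18682; R. van Handel, "On the subgaussian comparison theorem," arXiv:2512.18588.

[11] D. McLeish, "A general method for debiasing a Monte Carlo estimator," *Monte Carlo Methods Appl.*, 2011; C.-H. Rhee and P. Glynn, "Unbiased estimation with square root convergence for SDE models," *Oper. Res.*, 2015.

[12] I. Diakonikolas, S. Hopkins, A. Pensia and S. Tiegel, "SoS certifiability of subgaussian distributions and its algorithmic applications," arXiv:2410.21194.

[13] M. Kearns, "Efficient noise-tolerant learning from statistical queries," *J. ACM*, 1998.

[14] S. Hopkins and J. Li, "How hard is robust mean estimation?" COLT, 2019.

[15] M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

[16] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, 2nd ed., Springer, 2021.

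[17] R. Meir and T. Zhang, "Generalization error bounds for Bayesian mixture algorithms," *J. Mach. Learn. Res.*, 2003.

[18] P. Brémaud, *Point Processes and Queues: Martingale Dynamics*, Springer, 1981.

[19] P. Raghavendra, D. Steurer and M. Tulsiani, "Reductions between expansion problems," arXiv:1011.2586.
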